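\documentclass[a4paper,11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsthm,amsmath,amssymb,booktabs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem*{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{cor}[definition]{Corollary}
\newtheorem*{theorem*}{Theorem}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Ends}{\mathcal{E}nds}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\limone}{{\varprojlim}^1}

\title{\textbf{Coarse Homotopy Theory of Cones:\\ Faithfulness and Arbitrarily Many Ends}}
\author{Claude}
\date{Autonomous unpublished manuscript}

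\begin{document}
\maketitle
\tableofcontents

\begin{table}[h]
\caption{Table of Notation}
\begin{tabular}{ll}
\toprule
$cX$, $T_X$, $M_X$ & Euclidean cone, thickened cone, inverse mapping telescope of $X$\\
$p$, $p'$ & Height coordinate and base coordinate on a cone\\
$[\,\cdot,\cdot\,]^c$, $\pi_n^c$ & Coarse homotopy classes and groups\\
$[\,\cdot,\cdot\,]^{cc}$, $\pi_n^{cc}$ & The same, using only continuous coarse maps and homotopies\\
$[\,\cdot,\cdot\,]^e$, $\pi_n^e$ & Proper homotopy classes and end homotopy groups\\
$\sd$ & Shape dimension of a compactum or of an end\\
\bottomrule
\end{tabular}
\end{table}

\section{Introduction}

\subsection{Part I}

The Euclidean cone $cX$ of a compact metric space $X$ magnifies $X$ more and more as the height grows. In this way the small-scale topology of $X$ becomes large-scale geometry. Hyperbolic and CAT(0) spaces are coarsely homotopy equivalent to the cones over their boundaries \cite{HR,FO}, so one would like to know exactly which part of the topology of $X$ is retained by coarse homotopy theory.

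For finite simplicial complexes, Mitchener, Norouzizadeh and Schick \cite[\S5]{MNS} showed that it is ordinary homotopy theory. Lange \cite{La} treated arbitrary compacta. He identified the coarse homotopy groups of $cX$ with the Steenrod homotopy groups of $X$, and constructed a functor $\mathcal F$, $X\mapsto cX$, from the strong shape category to the coarse homotopy category. He proved that $\mathcal F$ is full and conjectured that it is faithful \cite[Theorem 8.2, Conjecture 8.3]{La}. Our first result confirms this.

\begin{theorem*}[Theorem \ref{faithful}]
The functor $\mathcal F:\mathbf{StrongShape}\to\mathbf{hCoarse}$ is fully faithful. That is, for all compact metric spaces $X,Y$, coarse homotopy classes of coarse maps $cX\to cY$ correspond bijectively to strong shape morphisms $X\to Y$.
\end{theorem*}

The difficulty met in \cite{La} is to control repeated simplicial approximation in a mapping telescope. We work instead with a bounded thickening $T_X$ of $cX$ inside a convex set. There a partition of unity makes coarse maps continuous, and a radial shrinking makes proper maps coarse. Radial shrinking goes back to Higson and Roe \cite{HR} and is central to \cite{La}. Describing strong shape by maps into shrinking neighbourhoods is an idea of Quigley \cite{Qu}.

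\subsection{Part II}

The coarse Whitehead theorem of \cite[Theorem 7.9]{La} says that, for \emph{connected} compacta of finite shape dimension, a coarse map $cX\to cY$ which is bijective on all coarse homotopy groups is a coarse homotopy equivalence. Its counterpart in strong shape, also for connected compacta, is due to Melikhov \cite[Theorem 3.6]{Me}. Lange conjectured an extension to finitely many components, assuming in addition a bijection on ends \cite[Conjecture 12.1]{La}. He left open whether any such statement holds for infinitely many components. We prove the following.

\begin{theorem*}[Theorem \ref{whitehead}]
Let $X,Y$ be compact metric spaces, each of whose components has finite shape dimension. A coarse map $\fa:cX\to cY$ is a coarse homotopy equivalence if and only if:
\begin{enumerate}
\item $\fa_*:\pi_0^c(cX)\to\pi_0^c(cY)$ is bijective, and
\item over each component $C$ of $X$ there is a base ray $\omega$ such that $\fa_*:\pi_n^c(cX,\omega)\to\pi_n^c(cY,\fa\omega)$ is an isomorphism for $1\le n\le\max\{\sd C,\sd C'\}$. Here $C'$ is the component of $Y$ over which $\fa\omega$ lies.
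\end{enumerate}
\end{theorem*}

There may be uncountably many components, and their dimensions may be unbounded. Nothing is assumed about ends, because of the next result, which needs no dimension hypothesis.

\begin{theorem*}[Theorem \ref{ends}]
A proper map between connected, strongly locally finite CW complexes which is bijective on proper homotopy classes of rays induces a homeomorphism of the spaces of ends.
\end{theorem*}

This is not formal. A single end can carry uncountably many classes of rays, and one has to exclude that several ends of the domain share these classes between them. The argument runs as follows.
\begin{enumerate}
\item The rays converging to a given end of the target are parametrised by a Polish space. By the topological zero-one law, a generic such ray comes from one particular end of the domain.
\item Genericity forces a Mittag-Leffler condition, which implies that \emph{every} such ray comes from that end.
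\item The mapping cylinder can then be compressed near each end separately. Compactness of the space of ends assembles the compressions.
\end{enumerate}
Point 2 strengthens \cite[Lemma 3.7]{Me}, where surjectivity on $\limone$ is assumed; Baire category was applied to $\limone$ by Geoghegan \cite{G1}. At a single end, point 3 follows the strategy of \cite{Me,La}, and our range of degrees is the one Morita \cite{Mo} obtained for pro-groups of connected spaces. The outcome is a proper Whitehead theorem for any space of ends (Theorem \ref{proper}). The classical theorems of Brown \cite{Br} and Farrell--Taylor--Wagoner \cite{FTW} also allow many ends, but they use different invariants and include a condition on ends among their hypotheses.

\subsection{Part III}

We show by examples that the range of degrees cannot be shortened, that a dense set of components does not suffice, and that the dimension hypothesis cannot be dropped for either $X$ or $Y$. It is known that cones cannot be replaced by arbitrary graphs \cite[Theorem 10.7]{La}. They cannot be replaced by nilpotent groups either.

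\begin{theorem*}[Theorem \ref{heis}]
There is a coarse map from $\mathbb Z^3$ to the integral Heisenberg group which is bijective on all coarse homotopy groups, at all base rays, and is not a coarse homotopy equivalence.
\end{theorem*}

\subsection{Applications to geometric group theory}

For infinite hyperbolic or CAT(0) groups $G_1,G_2$, our results identify the coarse homotopy classes of maps $G_1\to G_2$ with the strong shape morphisms $\partial G_1\to\partial G_2$. They also give a Whitehead theorem without the assumption of one end, so that free products and other groups splitting over finite subgroups are included (Corollary \ref{groups}).

\part{Cones and Strong Shape}

\section{Definitions and setup}

We fix conventions for cones and homotopy classes, and then introduce the thickened cone. Compacta are non-empty and metric, and $I=[0,1]$.

\subsection{Cones}

After rescaling, we regard a compactum $K$ as a subset of the unit ball of a Banach space. Products carry the maximum norm. The \emph{Euclidean cone} is $cK=K\times[1,\infty)$ with the metric $d((x,h),(x',h'))=\|hx-h'x'\|+|h-h'|$. We write $p(x,h)=h$ and $p'(x,h)=x$. The triangle inequality gives
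\begin{equation}\label{metric}
h\|x-x'\|\le d((x,h),(x',h'))\le h\|x-x'\|+2|h-h'|.
\end{equation}
A \emph{subcone} is a closed set $S\subset cK$ such that $(x,h)\in S$ implies $(x,h')\in S$ for $1\le h'\le h$. We regard $S\times I$ as a subcone of $c(K\times I)$.

A map of metric spaces is \emph{controlled} if for every $R$ it sends pairs at distance $\le R$ to pairs at bounded distance. It is \emph{coarse} if in addition bounded sets have bounded preimages. Two maps are \emph{close} if they are at bounded distance. As in \cite{MNS,La}, a \emph{coarse homotopy} on $D$ is a coarse map $H$ defined on $\{(z,t)\in D\times[0,\infty)\mid t\le q(z)\}$, for some controlled $q:D\to[1,\infty)$. Close coarse maps are coarsely homotopic, relative to the set on which they agree.

On a subcone $S$, every controlled $q$ satisfies $q\le Lp$ for some $L$, as one sees by descending to height $1$ in unit steps. Replacing $H$ by $(z,u)\mapsto H(z,\min\{Lu\,p(z),q(z)\})$, we may therefore take coarse homotopies to be coarse maps on $S\times I$. For the same reason, $f\times\id_I$ is coarse whenever $f$ is a coarse map between subcones.

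\begin{definition}
A \emph{shrinking function} is a non-decreasing, unbounded, $1$-Lipschitz function $s:[1,\infty)\to[1,\infty)$ with $s(1)=1$. It acts on each subcone by the \emph{shrinking map} $s(x,h)=(x,s(h))$. We put $s_u=(1-u)\id+us$ for $u\in I$, and $\sigma_r(h)=\max\{1,h/r\}$ for $r\ge1$.
\end{definition}

By \eqref{metric}, the homotopy $s_u$ from $\id$ to $s$ is a proper Lipschitz map $S\times I\to S$.

\subsection{Homotopy classes}

Let $Z$ be a proper metric space. We consider three kinds of maps $S\to Z$: coarse, continuous and coarse, and continuous and proper. Taking classes under homotopies of the same kind gives sets $[S,Z]^c$, $[S,Z]^{cc}$ and $[S,Z]^e$.

A \emph{base ray} is a map $\omega:[1,\infty)\to Z$ of the relevant kind, and $\pi_0(Z)$ is the set of classes of base rays. For $n\ge1$, the groups $\pi_n^c$, $\pi_n^{cc}$, $\pi_n^e$ of $(Z,\omega)$ consist of the classes, relative to the boundary, of maps $c[-1,1]^n\to Z$ equal to $\omega p$ on $c\partial[-1,1]^n$.

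A homotopy $\omega_u$ of base rays gives an isomorphism $b:\pi_n(Z,\omega_1)\to\pi_n(Z,\omega_0)$, by attaching a collar \cite[\S2.4]{La}. If $f_u$ is a homotopy with boundary values $\omega_up$, then
\begin{equation}\label{collar}
[f_0]=b[f_1].
\end{equation}
Indeed, the homotopy $(x,t,h)\mapsto f_{\min\{t,\,2-2\|x\|\}}\big(x/\max\{\|x\|,1-t/2\},h\big)$ joins the two representatives. These constructions work for all three kinds of maps.

\subsection{The thickened cone}

\begin{definition}
Let $X$ be a compactum with $\diam X\le1$, and let $C_X$ be its closed convex hull, which is compact. For $r\ge1$ put
\[
T_X^r=\{(v,h)\in cC_X\mid \dist(v,X)\le r/h\},\qquad T_X=T_X^1 .
\]
\end{definition}

These are subcones, and $\sigma_r(T_X^r)\subset T_X$. By \eqref{metric}, each point of $T_X$ is within distance $1$ of $cX$. Hence $cX\subset T_X$ is a coarse equivalence.

\section{The functor $\mathcal F$}

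We first show that coarse and proper homotopy agree on thickened cones. We then compare $T_X$ with the telescope used to define $\mathcal F$.

\subsection{Coarse and proper homotopy}

\begin{lemma}\label{shrink}
Let $f:S\to Z$ be a continuous map from a subcone to a proper metric space. There is a strictly increasing shrinking function $s$ such that $fs$ is controlled. If $f$ is proper, then $fs$ is coarse.
\end{lemma}

\begin{proof}
By uniform continuity there are numbers $1\ge\varepsilon_1\ge\varepsilon_2\ge\dots>0$ such that $d(f(x,h),f(x',h'))\le1$ whenever $h,h'\le n+2$ and $\|x-x'\|,|h-h'|\le\varepsilon_n$. Put $a_1=1$ and $a_n=a_{n-1}+n/\varepsilon_n$. Let $s$ be piecewise linear with $s(a_n)=n$.

Take $(x,h),(x',h')$ at distance $\le R$, with $h\le h'$ and $h\in[a_n,a_{n+1}]$. Suppose $n\ge\max\{R,2\}$. Then $\|x-x'\|\le R/a_n\le\varepsilon_n$ by \eqref{metric}. The slope of $s$ beyond $a_n$ is at most $\varepsilon_n/n$, so $|s(h)-s(h')|\le\varepsilon_n$. The images under $fs$ are thus at distance $\le1$. The remaining pairs lie in a compact set, whose image is bounded. The last assertion holds because $s$ is proper.
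\end{proof}

\begin{lemma}\label{approx}
Let $D$ be a metric space and $f:D\to T_Y$ a coarse map whose restriction to a closed set $D_0$ is continuous. Then for some $r$ there is a continuous map $g:D\to T_Y^r$ which is close to $f$ and equals $f$ on $D_0$.
\end{lemma}

\begin{proof}
The map $(v,h)\mapsto(hv,h)$ identifies $cC_Y$ isometrically with a convex subset of a Banach space. Choose $R$ so that $f$ sends pairs at distance $\le1$ to pairs at distance $\le R$. Take a locally finite partition of unity $\{\rho_\alpha\}$ on $D$ with non-empty supports of diameter $\le1$, and a point $z_\alpha$ in each support. Then $g_0=\sum\rho_\alpha f(z_\alpha)$ is continuous and within $R$ of $f$.

By Dugundji's theorem, $f|_{D_0}$ has a continuous extension $g_1:D\to cC_Y$. The open set $O=\{d(g_0,g_1)<R+1\}$ contains $D_0$. Let $\mu:D\to I$ be continuous, equal to $1$ on $D_0$ and to $0$ outside $O$. Then $g=\mu g_1+(1-\mu)g_0$ is within $2R+1$ of $f$, so its image is within $2R+2$ of $cY$. By \eqref{metric} we can take $r=2R+2$.
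\end{proof}

\begin{prop}\label{compare}
For every subcone $S$ and compactum $Y$, the forgetful maps
\[
[S,T_Y]^c\longleftarrow[S,T_Y]^{cc}\longrightarrow[S,T_Y]^e
\]
are bijective. For every continuous coarse base ray $\omega$ and every $n\geq1$, so are
\[
\pi_n^c(T_Y,\omega)\longleftarrow\pi_n^{cc}(T_Y,\omega)\longrightarrow\pi_n^e(T_Y,\omega).
\]
The right-hand maps are bijective for any proper metric space in place of $T_Y$.
\end{prop}

\begin{proof}
\emph{The right-hand map.} A continuous proper map $f$ is properly homotopic to $fs$, which is coarse for suitable $s$ by Lemma \ref{shrink}. This gives surjectivity. Let $H$ be a proper homotopy between continuous coarse maps $f_0,f_1$. Lemma \ref{shrink}, applied on $S\times I$, gives a continuous coarse homotopy $Hs$ from $f_0s$ to $f_1s$. The continuous coarse homotopies $f_is_u$ join $f_i$ to $f_is$. This gives injectivity.

\emph{The left-hand map.} Given a coarse map $f$, take $g$ as in Lemma \ref{approx}. Then $\sigma_rg:S\to T_Y$ is continuous and close to $\sigma_rf$, which is coarsely homotopic to $f$. This gives surjectivity. Let $H$ be a coarse homotopy between continuous maps $f_0,f_1$. Apply Lemma \ref{approx} to $H$ with $D_0=S\times\partial I$, and compose with $\sigma_r$. We obtain a continuous coarse homotopy from $\sigma_rf_0$ to $\sigma_rf_1$. The homotopies $(\sigma_r)_uf_i$ now give injectivity.

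\emph{Homotopy groups.} Run the same arguments with $S=c[-1,1]^n$, adding the boundary $c\partial[-1,1]^n$, or its cylinder, to $D_0$. The only change is that $\omega$ moves along the continuous coarse homotopy $\omega s_u$ or $(\sigma_r)_u\omega$. By \eqref{collar} we have $[f]=b[fs]$ and $[f]=b[\sigma_rf]$ respectively, and $b$ commutes with the forgetful maps. So the conclusions hold at $\omega$.
\end{proof}

\subsection{The mapping telescope}

We recall the following data from \cite[\S3.1, \S7.2, \S8]{La}.

\begin{enumerate}
\item For $l\ge0$, $Z_l\subset X$ is a maximal $2^{-l-1}$-separated set, and $K_l$ is the nerve of the cover by the balls $B(z,2^{-l})$, $z\in Z_l$. The complex $K_0$ is a point. The simplicial maps $\phi_l:K_l\to K_{l-1}$ send each ball to a ball containing it.
\item $M_X$ is their telescope, with $K_l\times(2^l,2^{l+1}]$ at heights $(2^l,2^{l+1}]$. It is a contractible, strongly locally finite CW complex with a proper metric. Its closed cells are subcomplexes of uniformly bounded diameter.
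\item $R:M_X\to cX$ is coarse and preserves heights. If $m$ lies over the interior of a simplex of $K_l$, then $p'R(m)$ lies in all the balls which are vertices of that simplex.
\item $i':cX\to M_X$ is continuous and preserves heights, and $Ri'$ is close to the identity.
\item Strong shape morphisms $X\to Y$ are identified with $[M_X,M_Y]^e$, and
\begin{equation}\label{F}
\mathcal F[\psi]=[R\psi'i's].
\end{equation}
Here $\psi'$ is a certain map properly homotopic to $\psi$, and $s$ is a shrinking map for which $\psi'i's$ is coarse.
\end{enumerate}
The formula in \cite[Definition 8.4]{La} is \eqref{F} precomposed with a map coarsely homotopic to $\id_{cX}$; see \cite[Lemmas 7.12, 7.16]{La}.

\begin{lemma}\label{telescope}
There are mutually inverse proper homotopy equivalences $\lambda:M_X\to T_X$ and $\kappa:T_X\to M_X$ such that $\lambda$ is close to $\sigma_rR$ for some $r$, and $\kappa|_{cX}$ is properly homotopic to $i'$.
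\end{lemma}

\begin{proof}
Apply Lemma \ref{approx} to $R$ and put $\lambda=\sigma_rg$. Since $M_X$ is an absolute retract, $i'$ has a continuous extension $\bar\imath:cC_X\to M_X$. Choose $s$ such that $\bar\imath s$ is controlled, and let $\kappa$ be its restriction to $T_X$. Then $\kappa|_{cX}=i's$. Since $cX$ is $1$-dense in $T_X$, the map $R\kappa$ is close to $s$. In particular $\kappa$ is proper.

The map $\lambda\kappa$ is continuous and close to $\sigma_rs$. It is therefore coarsely homotopic to the identity, and hence properly homotopic to it by Proposition \ref{compare}.

It remains to treat $f=\kappa\lambda$. As $Rf$ is close to $s\sigma_rR$, inequality \eqref{metric} gives
\begin{equation}\label{small}
\|p'Rf(m)-p'R(m)\|\to0\qquad\text{as }m\to\infty .
\end{equation}
For non-empty $U\subset X$, let $K_n(U)\subset K_n$ consist of the simplices whose balls have a common point in $U$. Then $\phi_nK_n(U)\subset K_{n-1}(U)$. The subspace
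\[
M(U,l)=\bigcup_{n\ge l}K_n(U)\times(2^n,2^{n+1}]\subset M_X
\]
deformation retracts onto a copy of $K_l(U)$. If $\diam U<2^{-l-1}$, then $U$ lies in one ball of the $l$-th cover, and $K_l(U)$ is a cone with that ball as apex. In this case $M(U,l)$ is contractible.

For a closed cell $e$, put $U(e)=p'R(e\cup f(e))$. Let $l(e)$ be the largest $l\geq1$ such that $e\cup f(e)$ lies at heights $>2^l$ and $\diam U(e)<2^{-l-1}$. Put $\Phi(e)=M(U(e),l(e))$, or $\Phi(e)=M_X$ if there is no such $l$. Each $\Phi(e)$ is contractible, and contains $e\cup f(e)$ by point 3. Moreover $e'\subset e$ implies $\Phi(e')\subset\Phi(e)$.

Induction over skeleta now gives a homotopy from $\id$ to $f$ which sends $e\times I$ into $\Phi(e)$. The sets $R(e)$ have uniformly bounded diameter, so \eqref{metric} and \eqref{small} show that $l(e)\to\infty$ as $e\to\infty$. Hence the homotopy is proper.
\end{proof}

\begin{theorem}\label{faithful}
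The functor $\mathcal F:\mathbf{StrongShape}\to\mathbf{hCoarse}$ is fully faithful.
\end{theorem}

\begin{proof}
Lemma \ref{telescope} and Proposition \ref{compare} give bijections
\[
[M_X,M_Y]^e\cong[T_X,T_Y]^e\cong[T_X,T_Y]^c\cong[cX,cY]^c .
\]
The composite sends $[\psi]$ to the class of any continuous coarse map $\chi$ properly homotopic to $\lambda\psi\kappa$. We check that this class is $\mathcal F[\psi]$. The restriction $\chi|_{cX}$ is properly homotopic to $\lambda\psi i'$, and hence to $\lambda\psi'i's$. The latter map is continuous and coarse, so the two are coarsely homotopic by Proposition \ref{compare}. Finally, $\lambda\psi'i's$ is close to $\sigma_rR\psi'i's$, which is coarsely homotopic to the map in \eqref{F}.
\end{proof}

\part{Whitehead Theorems}

\section{Proper homotopy theory}

In this section, $A$ and $B$ are connected, infinite, strongly locally finite CW complexes, of any dimension. Maps and homotopies are continuous, and rays are proper.

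\subsection{Ends and $\limone$ sequences}

A \emph{filtration} of $A$ is a sequence of subcomplexes $A=A_1\supset A_2\supset\dots$ with empty intersection, each of which contains all but finitely many cells and has no finite component. One obtains a filtration from the infinite components of the CW complements of an exhaustion by finite subcomplexes.

Each $A_i$ has finitely many components, and $\Ends(A)=\varprojlim\pi_0(A_i)$ is compact. We write $A_i(e)$ for the component containing the end $e$. Every component contains an end, and every end is the limit of a ray. We parametrise base rays so that $\omega[i,\infty)\subset A_i$.

Let $\psi:A\to B$ be proper. We may assume that $\psi$ is cellular \cite[Theorem 10.1.14]{G2}, and we choose filtrations with $\psi(A_i)\subset B_i$.

A tower of sets is \emph{Mittag-Leffler} if the images in each term stabilise. A tower of pointed sets is \emph{pro-trivial} if each term receives the trivial map from some later term. We use three standard facts.

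\begin{description}
\item[(F1)] Let $\tau$ be a base ray in $B$, and let $G_i=\pi_1(B_i,\tau(i))$, with bonding maps $\phi$. Fix a loop representing each element of each $G_i$. For $g\in\prod G_i$, let $\tau_g$ be the ray which on $[i,i+1]$ runs through the loop $g_i$ and then through $\tau|_{[i,i+1]}$. Every ray with the same end as $\tau$ is properly homotopic to some $\tau_g$. Moreover $\tau_g\simeq\tau_{g'}$ if and only if there is $a\in\prod G_i$ with $g_i=a_ig_i'\phi(a_{i+1})^{-1}$ for all $i$ \cite[\S16.1]{G2}.
\item[(F2)] Let $A$ be a subcomplex of a filtered complex $P$, with $A_i=A\cap P_i$, and let $\omega$ be a base ray in $A$. For $n\ge1$ there is a natural exact sequence of pointed sets
\[
\limone\pi_{n+1}(P_i,A_i,\omega(i))\hookrightarrow\pi_n^e(P,A,\omega)\twoheadrightarrow\varprojlim\pi_n(P_i,A_i,\omega(i)),
\]
and likewise for absolute groups. See \cite[Theorems 5.10, 5.12]{La}, or apply \cite[IX.3.1]{BK} to the homotopy fibres.
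\item[(F3)] A tower of countable groups with trivial $\limone$ is Mittag-Leffler \cite[Theorem 11.3.2]{G2}. In a Mittag-Leffler tower of non-empty sets the stable images map onto one another. So the limit is non-empty, and a pointed Mittag-Leffler tower with trivial limit is pro-trivial.
\end{description}

Our complexes are countable, and so are their absolute and relative homotopy groups. In particular $\prod G_i$, with each $G_i$ discrete, is a Polish space.

\subsection{Rays determine ends}

Let $\omega$ be a base ray in $A$ with end $e$, and put $\tau=\psi\omega$. Let $H_i\subset G_i$ be the image of $\pi_1(A_i,\omega(i))$. Let $\Sigma\subset\prod G_i$ be the set of those $g$ for which $\tau_g$ is properly homotopic to the image of a ray with end $e$.

\begin{lemma}\label{baire}
If $\Sigma$ is not meagre, then the tower of coset spaces $G_i/H_i$ is Mittag-Leffler and $\Sigma=\prod G_i$.
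\end{lemma}

\begin{proof}
By (F1), applied in $A$ and in $B$, we have $g\in\Sigma$ if and only if
\begin{equation}\label{orbit}
g_i\in a_iH_i\,\phi(a_{i+1})^{-1}\quad\text{for some }a\in\textstyle\prod G_i\text{ and all }i.
\end{equation}
For $k>i$, let $G_{k,i}$ be the image of $G_k$ in $G_i$. Let $g_{i,k}\in G_i$ be the product of the images of $g_i,g_{i+1},\dots,g_{k-1}$, in this order.

Fix $i$. Multiplying the relations \eqref{orbit} shows that $\Sigma$ is covered by the countably many closed sets
\[
F_x=\{g\mid g_{i,k}\in xH_iG_{k,i}\text{ for all }k>i\},\qquad x\in G_i .
\]
One of them has an interior point. So for some $j>i$, some $F_x$ contains all sequences with prescribed entries $g_1,\dots,g_{j-1}$. Let $g_j$ be arbitrary and let all later entries be $1$. With $u=x^{-1}g_{i,j}$ we obtain
\[
uG_{j,i}\subset H_iG_{k,i}\qquad\text{for all }k>j.
\]
In particular $u=hy$ with $h\in H_i$ and $y\in G_{k,i}\subset G_{j,i}$. Then $uG_{j,i}=hG_{j,i}$, and so $G_{j,i}\subset H_iG_{k,i}$. Taking inverses gives
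\begin{equation}\label{ML}
G_{k,i}H_i=G_{j,i}H_i\qquad\text{for all }k>j.
\end{equation}
This is the Mittag-Leffler condition.

Now let $g$ be arbitrary. Consider the sets $G_i/H_i$ with the twisted bonding maps $yH_{i+1}\mapsto g_i\phi(y)H_i$. For $j$ as in \eqref{ML} and $k>j$, the image of the $k$-th term in the $i$-th consists of the cosets in
\[
g_{i,k}G_{k,i}H_i=g_{i,k}G_{j,i}H_i=g_{i,j}G_{j,i}H_i .
\]
This does not depend on $k$. By (F3) the twisted tower has a thread $(a_iH_i)$. The thread condition is \eqref{orbit}, so $g\in\Sigma$.
\end{proof}

\begin{theorem}\label{ends}
Suppose that $\psi_*:\pi_0^e(A)\to\pi_0^e(B)$ is bijective. Then $\psi$ induces a homeomorphism $\Ends(A)\to\Ends(B)$. Moreover, for every base ray $\omega$ in $A$, the tower $G_i/H_i$ is Mittag-Leffler.
\end{theorem}

\begin{proof}
The map on ends is continuous, and it is surjective because $\psi_*$ is. By compactness, the first assertion follows once we prove injectivity.

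Fix an end $e'$ of $B$ and a base ray $\tau$ converging to it. Define
\[
\epsilon:\textstyle\prod G_i\to\Ends(A)
\]
by sending $g$ to the end of the unique class in $\pi_0^e(A)$ which maps to $[\tau_g]$. For a component $D$ of some $A_i$, let $\Sigma_D$ be the set of $g$ for which $\epsilon(g)$ lies in $D$.

\emph{The set $\Sigma_D$ is analytic.} With the compact-open topologies, the space
\[
\textstyle\prod G_i\times C([1,\infty),A)\times C([1,\infty)\times I,B)
\]
is Polish. Consider the triples $(g,\eta,\Omega)$ such that $\eta$ and $\Omega$ are proper, $\eta$ is eventually in $D$, and $\Omega$ is a homotopy from $\tau_g$ to $\psi\eta$. The last condition is closed, since $g\mapsto\tau_g$ is continuous. Properness of $\Omega$ says that for every $j$ there is $n$ with $\Omega([n,\infty)\times I)\subset B_j$, which is a Borel condition. The conditions on $\eta$ are Borel for the same reason. The set $\Sigma_D$ is the projection of this Borel set.

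\emph{The map $\epsilon$ is constant on a comeagre set.} Analytic sets have the Baire property \cite[Theorem 21.6]{Ke}. A ray is properly homotopic to each of its tails, so changing finitely many entries of $g$ does not change $\epsilon(g)$. The topological zero-one law \cite[Theorem 8.47]{Ke} says that a subset of $\prod G_i$ which has the Baire property and is invariant under finite changes is meagre or comeagre. Hence, for each $i$, exactly one of the finitely many components $D$ of $A_i$ has $\Sigma_D$ comeagre. These components are nested and define an end $e$. The set $\epsilon^{-1}(e)$ is a countable intersection of comeagre sets, so it is comeagre. In particular $\psi(e)=e'$.

\emph{The map $\epsilon$ is constant.} Let $\omega$ be any base ray with end $e$, and put $\tau'=\psi\omega$. Choose paths $\gamma_i$ in $B_i$ from $\tau'(i)$ to $\tau(i)$. The bijections
\[
g_i\mapsto\gamma_i\cdot g_i\cdot\tau|_{[i,i+1]}\cdot\gamma_{i+1}^{-1}\cdot(\tau'|_{[i,i+1]})^{-1}
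\]
define a homeomorphism $g\mapsto g'$ between the parameter spaces of $\tau$ and $\tau'$, with $\tau_g\simeq\tau'_{g'}$. We may therefore assume $\tau=\psi\omega$. Then $\epsilon^{-1}(e)$ is the set $\Sigma$ of Lemma \ref{baire}. By that lemma, $\epsilon$ is constant and $G_i/H_i$ is Mittag-Leffler.

If $\eta$ is any ray in $A$ such that $\psi\eta$ converges to $e'$, then $\psi\eta\simeq\tau_g$ for some $g$. The end of $\eta$ is thus $\epsilon(g)=e$. So $e$ is the only end over $e'$. As $e'$ and $\omega$ were arbitrary, both assertions follow.
\end{proof}

\subsection{Proper Whitehead theorem}

\begin{definition}
An end $e$ of $A$ has $\sd e\le d$ if for each $i$ there is $j\geq i$ such that the inclusion $A_j(e)\to A_i(e)$ factors, up to homotopy, through a CW complex of dimension $\le d$.
\end{definition}

This depends only on the pro-homotopy type of the tower $A_i(e)$, so it is invariant under proper homotopy equivalence. Clearly $\sd e\le\dim A$.

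\begin{theorem}\label{proper}
Let $\psi:A\to B$ be a proper map which is an ordinary homotopy equivalence and is bijective on $\pi_0^e$. Suppose that for each end $e$ of $A$:
\begin{enumerate}
\item the number $d(e)=\max\{\sd e,\sd\psi(e)\}$ is finite;
\item for some base ray $\omega$ with end $e$, the map $\psi_*:\pi_n^e(A,\omega)\to\pi_n^e(B,\psi\omega)$ is an isomorphism for $1\le n\le d(e)$.
\end{enumerate}
Then $\psi$ is a proper homotopy equivalence.
\end{theorem}

We will use the following elementary fact twice.
\begin{itemize}
\item[$(*)$] If a map from a CW pair $(K,K_0)$ to a pair $(Q,N)$ is homotopic through maps of pairs to a map into $N$, then it is homotopic rel $K_0$ to a map into $N$.
\end{itemize}
To see this, compose the homotopy with a strong deformation retraction of $K\times I$ onto $K\times\{1\}\cup K_0\times I$, and restrict to $K\times\{0\}$.

\begin{proof}[Proof of Theorem \ref{proper}]
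Let $P\supset A$ be the mapping cylinder of $\psi$, filtered by the mapping cylinders $P_i$ of $A_i\to B_i$. The retraction $P\to B$ is a proper homotopy equivalence. It therefore suffices to construct a proper strong deformation retraction of $P$ onto $A$. By Theorem \ref{ends} we may identify the ends of $A$, $B$ and $P$.

In Steps 1--4 we fix an end $e$ and its base ray $\omega$, and put $d=d(e)$. We may assume $d\ge1$. Indeed, if $d=0$, then the bonding maps of the towers $A_i(e)$ and $B_i(e)$ are eventually null-homotopic. Both groups $\pi_1^e$ then vanish by (F2), and we can use $d=1$.

Put $N_i=A_i(e)$, and let $Q_i$ be the mapping cylinder of $N_i\to B_i(e)$. Both spaces are connected, and $Q_i\subset P_i(e)$. Conversely,
\begin{equation}\label{interleave}
(P_j(e),A\cap P_j(e))\subset(Q_i,N_i)\qquad\text{for all large }j.
\end{equation}
This holds because the ends in $N_i$ form a neighbourhood of $e$ in $\Ends(A)=\Ends(B)$, and every component of $A_j$ contains an end. So (F2) may be applied with the pairs $(Q_i,N_i)$. All base points lie on $\omega$.

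\medskip
\textbf{Step 1:} \emph{The tower $\pi_n(Q_i,N_i)$ is pro-trivial for $1\le n\le d$, and Mittag-Leffler for $n=d+1$.}

By the long exact sequence of the pair, $\pi_n^e(P,A,\omega)$ is trivial for $1\le n\le d$. By (F2), the tower has trivial limit for $1\le n\le d$, and trivial $\limone$ for $2\le n\le d+1$. For $2\le n\le d+1$ it is therefore Mittag-Leffler, by (F3). For $n=1$ it is the tower of cosets of $H_i$ in $G_i$, which is Mittag-Leffler by Theorem \ref{ends}. Now apply (F3) again.

\medskip
Pro-triviality in degrees $1,\dots,m$ implies the following statement. One compresses one skeleton at a time, passing to a lower index each time; connectedness of $Q_j$ and $N_j$ takes care of vertices and base points.
\begin{itemize}
\item[$(C_m)$] For each $i$ there is $l\geq i$ such that every map $(K,K_0)\to(Q_l,N_l)$ from a CW pair of relative dimension $\le m$ is homotopic in $Q_i$, rel $K_0$, to a map into $N_i$.
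\end{itemize}
Thus $(C_d)$ holds.

\medskip
\textbf{Step 2:} \emph{For each $l$ there are $j\geq l$ and a homotopy $\Theta:Q_j\times I\to Q_l$ from the inclusion to a map into $N_l$.}

The spaces $Q_j$ deformation retract onto $B_j(e)$. So for any $l'$ and large $j$, the inclusion $Q_j\to Q_{l'}$ factors up to homotopy through a complex $K$ of dimension $\le d$. Choose $l'$ for $l$ by $(C_d)$, and apply $(C_d)$ to $(K,\emptyset)$.

\medskip
\textbf{Step 3:} \emph{The statement $(C_{d+1})$ holds.}

By Step 1 and (F3), it suffices to show that $\varprojlim\pi_{d+1}(Q_i,N_i)=0$. Given $i$, choose $l$ by $(C_1)$, and then $j$ and $\Theta$ by Step 2. The track of the base point under $\Theta$ is homotopic in $Q_i$, rel endpoints, to a path in $N_i$. Hence the image of $\pi_{d+1}(Q_j)$ in $\pi_{d+1}(Q_i)$ lies in the image of $\pi_{d+1}(N_i)$.

By (F2), any thread $(\alpha_i)$ comes from some $\alpha\in\pi_{d+1}^e(P,A,\omega)$. The element $\partial\alpha$ lies in the kernel of $\pi_d^e(A,\omega)\to\pi_d^e(P,\omega)$, so it is trivial. Therefore $\partial\alpha_j$ is trivial, and $\alpha_j$ comes from $\pi_{d+1}(Q_j)$. It follows that $\alpha_i$ comes from $\pi_{d+1}(N_i)$, and so $\alpha_i=0$.

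\medskip
\textbf{Step 4:} \emph{For each $i$ there is $k$ such that $Q_k$ deforms in $Q_i$, rel $N_k$, into $N_i$.}

Choose $l$ by $(C_{d+1})$, and then $j$ and $\Theta$ by Step 2. Choose $k$ so that the inclusion $N_k\to N_j$ is homotopic to a composite $N_k\to K\xrightarrow{\beta}N_j$ with $\dim K\le d$. By $(C_{d+1})$, the map
\[
\Theta\circ(\beta\times\id):(K\times I,K\times\partial I)\to(Q_l,N_l)
\]
compresses in $Q_i$ into $N_i$. Hence the restriction of $\Theta$ to $(N_k\times I,N_k\times\partial I)$ is homotopic, through maps of pairs into $(Q_i,N_i)$, to a map into $N_i$. By $(*)$, this homotopy can be taken rel $N_k\times\partial I$.

Extend it over $Q_k\times I$, keeping it constant on $Q_k\times\partial I$. Its final stage is a homotopy of pairs from the inclusion $(Q_k,N_k)\to(Q_i,N_i)$ to a map into $N_i$. A second application of $(*)$ proves the claim.

\medskip
\textbf{Step 5:} \emph{For each $i$ there are $j(i)$ and a homotopy $D^i:P_{j(i)}\times I\to P_i$, rel $A_{j(i)}$, from the inclusion to a map into $A$.}

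By Step 4 and \eqref{interleave}, for every end $e$ such a homotopy exists on some component $P_{j_e}(e)$. By compactness, finitely many of these components contain all ends. Let $j(i)$ be at least as large as their indices. Every component of $P_{j(i)}$ contains an end, so it lies in one of the chosen components. Restrict the corresponding homotopy to it.

\medskip
\textbf{Step 6:} \emph{The proper deformation.}

Since $\psi$ is a homotopy equivalence, $A$ is a strong deformation retract of $P$. So we may take $j(1)=1$, and we make $j(i)$ strictly increasing. Choose a proper function $\rho:P\to[0,\infty)$ which is onto. For $\delta\in\{0,1\}$ and $n\ge0$, put
\[
F_n=\rho^{-1}[2n+\delta,\,2n+\delta+1],\qquad F_n'=\rho^{-1}[2n+\delta-\tfrac13,\,2n+\delta+\tfrac43].
\]
For fixed $\delta$, the sets $F_n'$ are compact, disjoint and locally finite. Let $\mu_n:P\to I$ be equal to $1$ on $F_n$ and supported in the interior of $F_n'$.

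Given a proper map $f:P\to P$, let $i(n)$ be the largest $i$ with $f(F_n')\subset P_{j(i)}$. Then $i(n)\to\infty$. Define
\[
f_t(x)=D^{i(n)}(f(x),t\mu_n(x))\quad\text{for }x\in F_n',\qquad f_t(x)=f(x)\quad\text{elsewhere}.
\]
This homotopy is proper, because it keeps the image of $F_n'$ in $P_{i(n)}$. It is stationary on $f^{-1}(A)$, and $f_1(F_n)\subset A$ for all $n$.

Apply the construction to $\id_P$ with $\delta=0$, and then to the resulting map with $\delta=1$. The two families of sets $F_n$ cover $P$. We obtain a proper homotopy rel $A$ from $\id_P$ to a map into $A$.
\end{proof}

\section{Coarse Whitehead theorem}

We first describe the ends of $T_X$. For $a\ge1$, put $O_a=\{v\in C_X\mid\dist(v,X)<1/a\}$. The projection $p':T_X\cap\{p>a\}\to O_a$ is a homotopy equivalence: its fibres are intervals, and it has the section of height $\min\{a+1,1/\dist(v,X)\}$.

The set $O_a$ has finitely many components, and each meets $X$. As $a\to\infty$, the components which contain a given component $C$ of $X$ form a basis of open neighbourhoods of $C$ in $C_X$. They are therefore a shape expansion of $C$ \cite[Ch.~I, \S4]{MS}. The shape dimension $\sd C$ is the least $d$ such that each term of an expansion receives a bonding map factoring, up to homotopy, through a complex of dimension $\le d$ \cite[Ch.~II, \S1]{MS}. Together with Lemma \ref{telescope}, this identifies $\Ends(M_X)$ with the space of components of $X$, and the end corresponding to $C$ has shape dimension $\sd C$.

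By \eqref{metric}, a coarse base ray in $cX$ eventually stays over one side of any partition of $X$ into two closed sets. The same holds for a coarse homotopy of rays. Each class in $\pi_0^c(cX)$ thus \emph{lies over} a unique component of $X$. This component corresponds to the end of any continuous representative in $T_X$.

\begin{theorem}\label{whitehead}
Let $X,Y$ be compacta and let $\fa:cX\to cY$ be a coarse map.
\begin{enumerate}
\item[(a)] If $\fa$ is bijective on $\pi_0^c$, it induces a homeomorphism $C\mapsto C'$ between the spaces of components of $X$ and $Y$.
\item[(b)] Suppose that all components of $X$ and $Y$ have finite shape dimension. Then $\fa$ is a coarse homotopy equivalence if and only if it is bijective on $\pi_0^c$ and over each component $C$ of $X$ there is a base ray $\omega$ such that
\[
\fa_*:\pi_n^c(cX,\omega)\to\pi_n^c(cY,\fa\omega)
\]
is an isomorphism for $1\le n\le\max\{\sd C,\sd C'\}$.
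\end{enumerate}
\end{theorem}

\begin{proof}
A coarse homotopy equivalence is bijective on all $\pi_n^c$ at all base rays \cite[\S2.4]{La}. This proves necessity in (b), and lets us replace $cX,cY$ by $T_X,T_Y$.

By Proposition \ref{compare}, the map $\fa$ is coarsely homotopic to a continuous coarse map $\chi:T_X\to T_Y$, and each base ray is coarsely homotopic to a continuous one. By \eqref{collar}, these replacements do not affect the hypotheses. The same proposition identifies the maps induced by $\chi$ on $\pi_n^c$ and on $\pi_n^e$, for all $n\ge0$.

Put $\psi=\kappa\chi\lambda:M_X\to M_Y$. Theorem \ref{ends} applied to $\psi$ gives (a). The telescopes are contractible, so $\psi$ is an ordinary homotopy equivalence. Under the hypotheses of (b), Theorem \ref{proper} shows that $\psi$, and hence $\chi$, is a proper homotopy equivalence. By Proposition \ref{compare}, $\chi$ has a continuous coarse proper homotopy inverse, and both composites are coarsely homotopic to the identity.
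\end{proof}

\begin{remark}
Restricting a factorisation to a component shows that $\sd C\le\sd X$. So part (b) contains \cite[Theorem 7.9]{La} and the Whitehead statement of \cite[Conjecture 12.1]{La}. By Theorem \ref{faithful}, it is also a Whitehead theorem for strong shape morphisms of disconnected compacta.
\end{remark}

\begin{cor}\label{groups}
Let $G_1,G_2$ be infinite groups, each hyperbolic or CAT(0), with boundaries $\partial G_1,\partial G_2$.
\begin{enumerate}
\item Coarse homotopy classes of coarse maps $G_1\to G_2$ correspond bijectively to strong shape morphisms $\partial G_1\to\partial G_2$.
\item A coarse map $G_1\to G_2$ is a coarse homotopy equivalence if and only if it is bijective on $\pi_n^c$, at all base rays, for $0\le n\le\max\{\dim\partial G_1,\dim\partial G_2\}$.
\end{enumerate}
\end{cor}

\begin{proof}
Each $G_i$ is quasi-isometric to a proper coarsely convex space, and is therefore coarsely homotopy equivalent to $c(\partial G_i)$ \cite[Theorem 1.1]{FO}. The boundaries are finite-dimensional compacta \cite{BL,Sw}, and $\sd\le\dim$. Apply Theorems \ref{faithful} and \ref{whitehead}.
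\end{proof}

\part{Sharpness}

\section{Examples}

We go through the hypotheses of Theorem \ref{whitehead}(b). The coarse homotopy groups below are read off from (F1), (F2) and Proposition \ref{compare}. Examples \ref{sol} and \ref{kahn} use spaces that are classical in shape theory.

\begin{example}[The range of degrees]
For $d\ge1$, the cone of a Lipschitz map $S^d\to S^d$ of degree $2$ is bijective on $\pi_n^c$ for $n<d=\sd S^d$. It is not surjective on $\pi_d^c\cong\mathbb Z$.
\end{example}

\begin{example}[Every component needs a base ray]
Up to scale, let $X=S^1\cup\{1+1/m\mid m\ge1\}\subset\mathbb C$ and $Y=\{0\}\cup\{1/m\mid m\ge1\}$. Let $\fa$ be the cone of $z\mapsto|z|-1$. Each component carries exactly one class of rays, so $\fa$ is bijective on $\pi_0^c$. Over the isolated points all higher groups vanish, and these points form a dense open subset of the space of components. Over the circle, however, $\fa$ induces $\mathbb Z\to0$ on $\pi_1^c$.
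\end{example}

\begin{example}[Components cannot replace $\pi_0^c$]\label{sol}
The dyadic solenoid $\Lambda$ is connected, and $\pi_n^c(c\Lambda,\omega)=0$ for $n\ge1$. But $\pi_0^c(c\Lambda)$ is uncountable \cite[\S4.1]{La}. So the inclusion of a ray into $c\Lambda$ is bijective on components and on all higher groups, without being an equivalence.
\end{example}

\begin{example}[Finite shape dimension]\label{kahn}
The Kahn continuum $K$ is an inverse limit of finite complexes whose connectivity tends to infinity, and it does not have the shape of a point; see \cite{DK} and \cite[\S6.2]{La}. Its homotopy pro-groups are trivial. Hence the inclusion of a ray into $cK$ and the projection of $cK$ onto a ray are bijective on all $\pi_n^c$. By Theorem \ref{faithful}, neither is a coarse homotopy equivalence. So the dimension hypothesis is needed for both $X$ and $Y$.
\end{example}

Finally, the assumption that the spaces are cones cannot be omitted, even for groups.

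\begin{theorem}\label{heis}
Let $\Gamma$ be the integral Heisenberg group. There is a coarse map $\mathbb Z^3\to\Gamma$ which is bijective on $\pi_n^c$ for all $n\ge0$ and all base rays. However, $\Gamma$ is not coarsely homotopy equivalent to any Euclidean cone, and in particular not to $\mathbb Z^3$.
\end{theorem}

\begin{proof}
Let $\mathrm{Nil}$ be the real Heisenberg group with a left-invariant Riemannian metric. It is coarsely equivalent to $\Gamma$. Let $Z$ be $\mathbb R^3$ or $\mathrm{Nil}$. Since $Z$ is contractible and homogeneous, every ball of radius $R$ contracts in a concentric ball whose radius depends only on $R$.

Triangulate the cone on a cube by simplices of uniformly bounded diameter, with the cones on faces as subcomplexes. By induction over skeleta, a coarse map from this cone to $Z$ which is continuous on a subcomplex is close to a continuous map agreeing with it there (compare \cite{HR}). Hence $\pi_n^{cc}(Z,\omega)\cong\pi_n^c(Z,\omega)$, and every base ray is close to a continuous one. With the last assertion of Proposition \ref{compare}, we obtain natural bijections $\pi_n^c(Z,\omega)\cong\pi_n^e(Z,\omega)$ for all $n\geq0$.

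The complement of the open unit ball in $\mathbb R^3$ is bi-Lipschitz equivalent to $cS^2$. Lemma \ref{shrink} therefore gives a radial homeomorphism $s$ of $\mathbb R^3$ such that $\exp\circ s:\mathbb R^3\to\mathrm{Nil}$ is coarse. This map is a homeomorphism, so it is bijective on all $\pi_n^e$, and hence on all $\pi_n^c$. This proves the first assertion.

Now suppose that $f:\Gamma\to cX$ and $g:cX\to\Gamma$ are coarse, and that $H$ is a coarse homotopy from $\id_\Gamma$ to $gf$, defined for $t\le q(\gamma)$. Extend $H$ to $\Gamma\times[0,\infty)$ by
\[
H(\gamma,t)=g\big(p'f(\gamma),\max\{1,\,pf(\gamma)+q(\gamma)-t\}\big)\qquad\text{for }t\ge q(\gamma).
\]
The extension is controlled, by \eqref{metric} and because $q$ is controlled. The functions $q$ and $pf$ grow at most linearly in the word length. So there is an integer $L$ such that $H(\gamma,t)$ lies in the bounded set $g(X\times\{1\})$ for $t\ge L(|\gamma|+1)$.

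Let $\gamma_0,\dots,\gamma_m=\gamma_0$ be an edge loop through the identity. The points $H(\gamma_a,t)$, for integers $0\le t\le L(m+1)$, form a grid in which neighbours are at uniformly bounded distance. Its first row is the given loop, and its last row lies in a fixed bounded set. Joining neighbours by geodesics, and joining the last row to a fixed point, fills the loop by $O(m^2)$ loops of bounded length. So $\Gamma$ satisfies a quadratic isoperimetric inequality. This is a contradiction, since its Dehn function is cubic \cite[\S8.1]{Ep}.
\end{proof}

\part{Conclusion}

\section{Further research}

\textbf{The image of $\mathcal F$.} Theorem \ref{faithful} identifies the strong shape category with a full subcategory of $\mathbf{hCoarse}$. The proof of Theorem \ref{heis} shows that a finitely presented group in its essential image has at most quadratic Dehn function. We do not know an intrinsic description of this image.

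\medskip\noindent
\textbf{Non-metrisable compacta.} Metrisability is used both in Lemma \ref{shrink} and in the Baire category argument. Our methods therefore say nothing about cones over general compact Hausdorff spaces.

\end{document}
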